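# The Class Group of a Graded Domain without the Inert Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract**

El Baghdadi, Izelgue and Kabbaj showed that a graded domain $R$ with $R_0\subset R$ inert satisfies $Cl(R)=HCl(R)$ exactly when it is almost normal. We characterize this equality for all graded domains. We construct a homomorphism from $Cl(R)$ to a torsion-free group of weights, prove that its kernel is $HCl(R)$ if and only if $R$ is almost normal, and in that case determine its image. The groups $Cl(R)/HCl(R)$ of almost normal domains are precisely the torsion-free abelian groups. For a Noetherian graded domain, we prove that $Cl(R)=HCl(R)$ if and only if Gauss's lemma holds for elements of trivial content, and that $R$ is almost normal if and only if $Cl(R)/HCl(R)$ is free of finite rank. Examples show that neither of these two statements extends to all graded domains.

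## 0. Introduction

In what follows, $\Gamma$ is a commutative cancellative monoid whose quotient group $G$ is torsion-free, and $R=\oplus_{\alpha\in\Gamma}R_\alpha$ is an integral domain graded by $\Gamma$. Some components may be zero, but we exclude the trivial case $R=R_0$. The class group $Cl(R)$ consists of the $t$-invertible fractional $t$-ideals modulo the principal ones. The classes that contain a homogeneous ideal form the subgroup $HCl(R)$. The domain $R$ is *almost normal* if it contains every homogeneous element of nonzero degree of its integral closure $\bar R$.

The equality $Cl(R)=HCl(R)$ holds for graded Krull domains [4, Theorem 4.2]. By work of D.D. Anderson and D.F. Anderson [2, Section 3], it holds whenever contents satisfy $C(fg)_v=(C(f)C(g))_v$. Matsuda [12] showed that almost normality does not imply this formula. The closest result to ours is due to El Baghdadi, Izelgue and Kabbaj [7, Theorem 1.1]: if $R_0\subset R$ is inert, then $Cl(R)=HCl(R)$ if and only if $R$ is almost normal. They also observed that almost normality is always necessary, and proved that it is not always sufficient [7, Example 1.11]. This leaves a first question. *Which graded domains satisfy $Cl(R)=HCl(R)$, and what is $Cl(R)/HCl(R)$ when $R$ is only almost normal?*

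The same example leaves open, beyond the inert case, a second question raised in [7]. *Can almost normality be recognized from the class group?* Picard groups have been studied in a similar spirit; see [2], and [16] for recent work on positively graded extensions. In geometric terms, one asks whether a line bundle can be linearized for the action of a torus. Alexeev [1] and Brion [6] studied the obstruction on seminormal varieties, and Laurent [11] described linearized line bundles on pinched varieties. On the nodal cubic, the obstruction is the difference between the weights at the two points above the node [6, Section 2]. We borrow from this work the idea of comparing weights, and apply it to $t$-invertible ideals with no finiteness or seminormality assumption.

We answer both questions. Section 1 constructs a weight homomorphism $\omega$ on $Cl(R)$ for every graded domain. Theorem 1.1 states that $\ker\omega=HCl(R)$ if and only if $R$ is almost normal, computes $Cl(R)/HCl(R)$ in that case, and gives necessary and sufficient conditions for $Cl(R)=HCl(R)$. It contains [7, Theorem 1.1], and it shows that the equivalence proved there also holds when, for instance, $R_0$ is integrally closed. Section 2 treats Noetherian domains. By Theorem 2.5, such a domain is almost normal if and only if $HCl(R)$ has a free complement of finite rank in $Cl(R)$. Theorem 2.7 determines the Noetherian domains $A$ for which "$R_0=A$" can replace the inert hypothesis.

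## 1. Weights and the class group of a graded domain

We first fix notation and list the known facts that we use. Let $S$ be the set of nonzero homogeneous elements of $R$, so that $R_S$ is graded by $G$. We write $f_\alpha$ for the component of degree $\alpha$ of $f\in R_S$. The *content* $C(F)$ of an element or subset $F$ of $R_S$ is the $R$-module generated by all its homogeneous components. For a nonzero fractional ideal $I$, put $I^{-1}=(R:I)$ and $I_v=(I^{-1})^{-1}$, and let $I_t$ be the union of the $F_v$ over the nonzero finitely generated $F\subset I$. If $M$ is a prime of $R$, the subscript $M$ always denotes localization at $R\setminus M$, also for $\bar R$-modules. The extension $R_0\subset R$ is *inert* if $0\ne xy\in R_0$, with $x,y\in R$, implies $x\in uR_0$ and $y\in u^{-1}R_0$ for some unit $u$ of $R$.

**(F1)** The ring $R_S$ is a GCD-domain whose units are its nonzero homogeneous elements. If $I$ is a homogeneous fractional ideal, so are $I^{-1}$ and $I_v$ [3, Propositions 2.1 and 2.5]. The ring $\bar R$ is a graded subring of $R_S$ [5, V.1.8].

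**(F2)** For $f,g\in R_S$ there is $m\ge0$ with $C(f)^{m+1}C(g)=C(f)^mC(fg)$ [15]. In particular, $fg\in R$ implies $C(f)C(g)\subset\bar R$.

**(F3)** If $F$ is a finitely generated ideal with $C(F)_v=R$ and $d\in S$, then $(F+dR)_v=R$ [7, Lemma 1.3].

**(F4)** Maximal $t$-ideals are prime, and an ideal lies in none of them if and only if it contains a finitely generated $F$ with $F_v=R$. Every $t$-ideal $I$ is the intersection of the $I_M$, where $M$ runs over the maximal $t$-ideals. A nonzero finitely generated $F$ is $t$-invertible if and only if every $F_M$ is principal, and then $(F_v)_M=F_M$. Every $t$-invertible $t$-ideal is $F_v$ for such an $F$, and localization at $M$ takes $t$-products of these ideals to products. See [8, 10].

We also use the following consequence of Nakayama's lemma.

**(F5)** Let $M_1,\dots,M_k$ be distinct maximal $t$-ideals, and let $L$ be a module over $R$ or $\bar R$ with every $L_{M_i}$ cyclic. Then one element of $L$ generates all the $L_{M_i}$. Indeed, take $\sum r_ix_i$, where $x_i\in L$ generates $L_{M_i}$ and $r_i\in\bigcap_{j\ne i}M_j\setminus M_i$.

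A homogeneous $a\in\bar R$ of degree $\delta$ satisfies an equation
$$a^n+r_1a^{n-1}+\cdots+r_n=0,\qquad r_i\in R_{i\delta}.\tag{$*$}$$
If $\delta\neq0$, then $g=\sum_{k=0}^{n-1}(a^k+r_1a^{k-1}+\cdots+r_k)\in R[a]$ satisfies
$$g_0=1,\qquad (1-a)g=1+r_1+\cdots+r_n.\tag{$**$}$$
This factorization comes from the proof of [7, Lemma 1.6].

We now define weights. Let $N$ be the ideal of $R$ generated by the homogeneous elements of nonzero degree. Thus
$$N=N_0\oplus\bigoplus_{\alpha\ne0}R_\alpha,\qquad N_0=\sum_{\alpha\neq0}R_\alpha R_{-\alpha}.$$
Let $\mathcal M$ be the set of maximal $t$-ideals containing $N$. For $M\in\mathcal M$, let $\Phi(M)$ be the set of primes of $\bar R$ lying over $M$, and let $\Phi$ be the union of these sets. By $(*)$, each $Q\in\Phi$ contains all homogeneous elements of $\bar R$ of nonzero degree.

Let $Q\in\Phi$, and let $I$ be an $R$-submodule of $R_S$ such that $I\bar R_Q=u\bar R_Q$ for a nonzero homogeneous $u\in R_S$. The *weight* of $I$ at $Q$ is $w_Q(I)=\deg u$. It does not depend on $u$. Indeed, another choice $u'$ gives $su=s'u'$ with $s,s'\in\bar R\setminus Q$. Then $s_0\notin Q$, and $s_0u=s'_\delta u'$ for $\delta=\deg u-\deg u'$. Hence $s'_\delta\notin Q$, and so $\delta=0$.

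If $I$ has a weight at every $Q\in\Phi$, we write $\omega(I)$ for the image of $(w_Q(I))_Q$ in the torsion-free group
$$\Omega(R)=\prod_{M\in\mathcal M}G^{\Phi(M)}/\{\text{constant functions}\}.$$
So $\omega(I)=0$ means that the weight of $I$ is constant on each $\Phi(M)$. Call a $t$-invertible $t$-ideal $I$ *$S$-trivial* if $dR\subset I\subset d^{-1}R$ for some $d\in S$. Lemmas 1.2 and 1.3 show that $[I]\mapsto\omega(I)$, for $S$-trivial $I$, defines a homomorphism
$$\omega:Cl(R)\longrightarrow\Omega(R).$$

Its image will be described on the integral closure. A nonzero finitely generated graded $\bar R$-submodule $L$ of $R_S$ is *admissible* if:

(a) $L_M$ is principal over $\bar R_M$ for every maximal $t$-ideal $M$ of $R$;

(b) $L/NL$ has a finitely generated $R$-submodule $E$ such that, for every $M\in\mathcal M$, the module $E_M$ is cyclic over $R_M$ and generates $(L/NL)_M$ over $\bar R_M$.

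If $\mathcal M$ is finite, then (b) follows from (a) by (F5). By (a), each $L\bar R_Q$ is generated by one of the homogeneous generators of $L$, so $\omega(L)$ is defined. Put
$$W(R)=\{\omega(L)\mid L\text{ is admissible}\}\subset\Omega(R).$$

Finally, for $n\geq1$, consider the following form of Gauss's lemma.

**$(\mathrm P_n)$** If $F,F'\subset R_S$ are nonzero $R$-modules, each generated by $n$ elements, and $C(FF')_v=R$, then $C(F)C(F')\subset R$.

Thus $(\mathrm P_1)$ asks for the formula $C(fg)_v=(C(f)C(g))_v$ only when its left side is $R$.

Here is the main result.

**Theorem 1.1.** *Let $R$ be any graded domain.*

*(1) We have $HCl(R)\subset\ker\omega$, with equality if and only if $R$ is almost normal. In that case $\omega$ induces an isomorphism $Cl(R)/HCl(R)\cong W(R)$.*

*(2) The following are equivalent:*

*(i) $Cl(R)=HCl(R)$;*

*(ii) $R$ is almost normal and $W(R)=0$;*

*(iii) $R$ satisfies $(\mathrm P_n)$ for every $n$.*

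*(3) If $\mathcal M$ is finite, for instance if $R$ is Noetherian or of finite $t$-character, then these conditions are equivalent to $(\mathrm P_1)$.*

We divide the proof into six lemmas. The first two construct $\omega$.

**Lemma 1.2.** *(1) The $S$-trivial ideals form a group. Every class contains one, unique up to a homogeneous factor. An $S$-trivial ideal has its class in $HCl(R)$ if and only if it is homogeneous.*

*(2) If $F,F'\subset R_S$ are finitely generated and $C(FF')_v=R$, then there is an $S$-trivial ideal $I$ with $F\subset I$ and $F'\subset I^{-1}$.*

**Proof.** (1) The first assertion is clear. Write a $t$-invertible $t$-ideal as $I=F_v=(R:F')$, with $F,F'$ finitely generated. Then $IR_S=(R_S:F'R_S)$ is principal by (F1), so after scaling we have $IR_S=R_S$. Now $I$ meets $S$, and $dF\subset R$ for some $d\in S$. Hence $I$ is $S$-trivial. If $I$ and $xI$ are both $S$-trivial, then $x$ is a unit of $R_S$ and is therefore homogeneous. The last assertion follows, since homogeneous $t$-invertible $t$-ideals are $S$-trivial.

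(2) The hypothesis gives $FF'\subset R$. Choose $d\in S$ with $dF,dF'\subset R$. Then $(F+dR)(F'+dR)$ is an ideal of $R$ containing $FF'+d^2R$, so its $v$-closure is $R$ by (F3). Take $I=(F+dR)_v$. $\diamondsuit$

**Lemma 1.3.** *Let $I$ be $S$-trivial.*

*(1) $C(I)C(I^{-1})\subset\bar R$, and $C(I)\bar R_M=I\bar R_M$ for every maximal $t$-ideal $M$.*

*(2) Let $M\in\mathcal M$. Choose $f\in I$ and $g\in I^{-1}$ with $fg\notin M$, and put $e_\alpha=f_\alpha g_{-\alpha}\in\bar R_0$. For each $Q\in\Phi(M)$ there is exactly one $\alpha$ with $e_\alpha\notin Q$, and $w_Q(I)=\alpha$.*

*(3) The map $\omega:Cl(R)\to\Omega(R)$ is a well-defined homomorphism that vanishes on $HCl(R)$.*

**Proof.** (1) The inclusion follows from (F2). It gives $C(I)\bar R_M=C(I)I^{-1}I\bar R_M\subset I\bar R_M$, and the opposite inclusion is clear.

(2) Since $N\subset M$, we have $\sum e_\alpha=(fg)_0\notin M$. So some $e_\alpha$ lies outside $Q$. By (1), $f_\alpha\in I\bar R_Q$ and $e_\alpha I\subset f_\alpha\bar R$. Hence $I\bar R_Q=f_\alpha\bar R_Q$ and $w_Q(I)=\alpha$. This also shows that $\alpha$ is unique.

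(3) Weights are additive by (F4), and a homogeneous factor changes all of them by the same constant. So Lemma 1.2(1) gives a homomorphism. If $I$ is homogeneous, then $I_M$ has a homogeneous generator, and its degree is the weight at every $Q\in\Phi(M)$. $\diamondsuit$

**Lemma 1.4.** *If $\ker\omega=HCl(R)$, or if $R$ satisfies $(\mathrm P_1)$, then $R$ is almost normal.*

**Proof.** Let $a\in\bar R$ be homogeneous of nonzero degree. Put $f=1-a$ and take $g$ as in $(**)$. Then $C(fg)=R$ and $a\in C(f)C(g)$, so $(\mathrm P_1)$ gives $a\in R$.

Suppose instead that $\ker\omega=HCl(R)$. Lemma 1.2(2) gives an $S$-trivial $I$ with $f\in I$ and $g\in I^{-1}$. Since $fg\in1+N$ and $f_0g_0=1$, all weights of $I$ are zero by Lemma 1.3(2). So $I$ and $I^{-1}$ are homogeneous, and $a\in II^{-1}\subset R$. $\diamondsuit$

For the converse, note three consequences of almost normality.

- The ideal $N$ is also an ideal of $\bar R$, and $\bar R=\bar R_0+N$.
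- We have $\bar R_M=R_M$ for every maximal $t$-ideal $M\notin\mathcal M$.
- In Lemma 1.3(2), $f_\alpha g_{-\beta}\in N$ for $\alpha\ne\beta$, and hence $e_\alpha e_\beta=(f_\alpha g_{-\beta})(f_\beta g_{-\alpha})\in N_0$.

The next lemma is the central step. It shows that the weights are the only obstruction to homogeneity.

**Lemma 1.5.** *If $R$ is almost normal, then every $S$-trivial ideal $I$ with $\omega(I)=0$ is homogeneous.*

**Proof.** By (F4), it suffices to prove $C(I)\subset I_M$ for every maximal $t$-ideal $M$. For $M\notin\mathcal M$ this follows from Lemma 1.3(1), since $\bar R_M=R_M$.

Let $M\in\mathcal M$, take $f,g$ as in Lemma 1.3(2), and let $\alpha$ be the common weight of $I$ on $\Phi(M)$. Then $e_\alpha$ lies in no maximal ideal of $\bar R_M$, so it is a unit there. For $\beta\ne\alpha$, the relation $e_\alpha e_\beta\in N$ gives $e_\beta\in N\bar R_M=N_M$. Hence $e_\alpha\in(fg)_0+N_M$ is a unit of $R_M$, and so is $f_\alpha g\in e_\alpha+N$. Therefore
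$$I_M=g^{-1}R_M=f_\alpha R_M=(g_{-\alpha})^{-1}R_M.$$
Let $x\in I$. Then $xg_{-\alpha}\in R_M$, while $x_\gamma g_{-\alpha}\in N$ for every $\gamma\ne\alpha$ by Lemma 1.3(1). By subtraction, $x_\alpha g_{-\alpha}\in R_M$ too. So every component of $x$ lies in $I_M$. $\diamondsuit$

To find the image of $\omega$, we adapt Milnor's patching construction [13, §2] to $t$-invertible ideals.

**Lemma 1.6.** *If $R$ is almost normal, then $\omega(Cl(R))=W(R)$.*

**Proof.** Let $I=F_v$ be $S$-trivial, with $F$ finitely generated, and put $L=C(F)\bar R$. By Lemma 1.3(1), $L_M=F\bar R_M=I\bar R_M$ for all $M$. So $L$ is admissible, with $E$ the image of $F$, and $\omega(L)=\omega(I)$.

Conversely, let $L$ be admissible. Choose a finitely generated $R$-module $F_1\subset L$ mapping onto $E$. For $M\in\mathcal M$, choose $e\in F_1$ whose image generates $E_M$. Since $N$ lies in the Jacobson radical of $\bar R_M$, Nakayama's lemma gives $L_M=e\bar R_M$. Thus $(NL)_M=eN_M$, and
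$$(F_1)_M=(F_1+NL)_M=eR_M.$$

As $L$ is finitely generated, the ideal $\mathfrak a=\{r\in R\mid rL\subset F_1\bar R\}$ lies in no member of $\mathcal M$. So $\mathfrak a+N$ lies in no maximal $t$-ideal. By (F4), the same holds for $\mathfrak a+N'$ for some finitely generated ideal $N'\subset N$, which we may choose to meet $S$. Let $F_2$ be the $R$-module spanned by a finite set of homogeneous generators of $L$, and put $F=F_1+N'F_2$.

For $M\in\mathcal M$, the display shows that $F_M$ is principal and $F\bar R_M=L_M$. For $M\notin\mathcal M$, we have $\bar R_M=R_M$, and one of $\mathfrak a$, $N'$ is not contained in $M$. In either case $F_M=L_M$, which is principal. So $F$ is $t$-invertible by (F4). It lies in $R_S$ and meets $S$, so $F_v$ is $S$-trivial. Finally, $\omega(F_v)=\omega(L)$. $\diamondsuit$

**Lemma 1.7.** *If $\mathcal M$ is finite and $R$ satisfies $(\mathrm P_1)$, then $\omega=0$.*

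**Proof.** By Lemma 1.4, $R$ is almost normal. We may assume that $\mathcal M\neq\emptyset$. Let $I$ be $S$-trivial. By (F5), there are $f\in I$ and $g\in I^{-1}$ with $fg$ outside every member of $\mathcal M$. We shall modify $f$ and $g$ so that $(\mathrm P_1)$ applies.

Put $s=(fg)_0$. No maximal $t$-ideal contains $sR+N$, so $(s,h_1,\dots,h_m)_v=R$ for some $h_i\in S$ of nonzero degree. Write $I=F_v$ and $I^{-1}=F'_v$ with $F,F'$ finitely generated. Let $(u_j)$ and $(v_j)$ be finite families of nonzero homogeneous generators of $C(F)$ and $C(F')$. Set
$$f'=f+\sum_{i,j}h_i^{k_{ij}}u_j,\qquad g'=g+\sum_{i,j}h_i^{l_{ij}}v_j.$$
The exponents are positive, and are chosen so that the terms of each sum have distinct degrees that do not occur in $f$, respectively $g$. This is possible because $G$ is torsion-free.

By Lemma 1.3(1), $C(f')C(g')\subset\bar R$ and $f'g'\in fg+N\subset R$. Hence $C(f'g')$ lies in no member of $\mathcal M$. Let $M\notin\mathcal M$ be a maximal $t$-ideal. The product $C(f')C(g')$ lies in $\bar R_M=R_M$. It contains $s$, and it contains every $h_i^kFF'$ for large $k$. So its localization at $M$ is $R_M$. Cancelling the invertible ideal $C(f')_M$ in (F2) gives $C(f'g')_M=R_M$.

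Thus $C(f'g')_v=R$, and $(\mathrm P_1)$ yields $e_\alpha=f_\alpha g_{-\alpha}\in R$ for all $\alpha$. For $Q\in\Phi(M)$, the condition $e_\alpha\notin Q$ then depends only on $M$. So $\omega(I)=0$ by Lemma 1.3(2). $\diamondsuit$

**Proof of Theorem 1.1.** Lemmas 1.3 to 1.6 give (1), and (1) gives (i)$\Leftrightarrow$(ii).

(i)$\Rightarrow$(iii). Given $F,F'$ as in $(\mathrm P_n)$, take $I$ as in Lemma 1.2(2). Both $I$ and $I^{-1}$ are homogeneous, so $C(F)C(F')\subset II^{-1}\subset R$.

(iii)$\Rightarrow$(i). Let $I=F_v$ be $S$-trivial and $I^{-1}=F'_v$, with $F,F'$ finitely generated. Then $C(FF')_v=R$, so $C(F)\subset(R:F')=I$. Hence $I=C(F)_v$ is homogeneous.

For (3), suppose that $\mathcal M$ is finite and $(\mathrm P_1)$ holds. Lemmas 1.4, 1.5 and 1.7 give $Cl(R)=\ker\omega=HCl(R)$. $\diamondsuit$

**Remark 1.8.** The equivalence (i)$\Leftrightarrow$(iii) needs only the methods of [7]. The other assertions depend on the weights. Example 1.13 shows that in general $n$ cannot be bounded in (iii).

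**Corollary 1.9.** *If $R$ is almost normal, then $Cl(R)/HCl(R)$ is torsion-free. If moreover $G$ is free, then $Cl(R)/HCl(R)$ is free.*

**Proof.** The group $\Omega(R)$ is torsion-free. Choose a point in each $\Phi(M)$, and identify $\Omega(R)$ with the group of functions $\Phi\to G$ that vanish at these points. An admissible module has only finitely many distinct weights, so $W(R)$ consists of functions with finite range. By Nöbeling's theorem [14], the bounded integer-valued functions on any set form a free abelian group. If $G$ is free, then $W(R)$ embeds in a direct sum of such groups. $\diamondsuit$

Call a domain *unibranched* if exactly one prime of its integral closure lies over each of its primes. Case (2) below is [7, Theorem 1.1].

**Corollary 1.10.** *In each of the following cases, $Cl(R)=HCl(R)$ if and only if $R$ is almost normal.*

*(1) For every $M\in\mathcal M$, the ring $(\bar R/N\bar R)_M$ has no idempotents other than $0$ and $1$.*

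*(2) The extension $R_0\subset R$ is inert.*

*(3) The domain $R_0$ is unibranched, for instance integrally closed.*

*(4) The domain $\bar R$ is a GCD-domain.*

**Proof.** Assume that $R$ is almost normal. We must show that $\omega=0$.

(1) In the notation of Lemma 1.3(2), the elements $e_\alpha/(fg)_0$ give orthogonal idempotents of $(\bar R/N)_M$ with sum $1$. Only one is nonzero, so the weight is constant on $\Phi(M)$.

If $N_0=0$, then $\bar R/N=\bar R_0$ is a domain and (1) applies. So in (2) and (3) we may assume that $N_0\neq0$.

(2) There are $x,y\in S$ of opposite nonzero degrees. Inertness gives a unit of the same degree as $x$. Hence $N=R$ and $\mathcal M=\emptyset$.

(3) Since $N_0\bar R_0\subset R_0$, the ring $\bar R_0$ lies in the quotient field of $R_0$. By $(*)$, it is the integral closure of $R_0$. As $\bar R=\bar R_0+N$, each $\Phi(M)$ has one element.

(4) Let $L$ be admissible. Then $(\bar R:L)=u^{-1}\bar R$ for some $u$. Localizing at $S$ shows that $u$ is a unit of $R_S$, hence homogeneous. Localizing at $Q\in\Phi$ gives $L\bar R_Q=u\bar R_Q$. So all weights of $L$ equal $\deg u$. $\diamondsuit$

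We end the section with three examples. If $D$ is an integrally closed domain, $0\neq c\in D$, $y$ is an indeterminate and $z=c/y$, then comparison of coefficients gives
$$D[y,z]=D[y,y^{-1}]\cap D[z,z^{-1}].\tag{$\dagger$}$$
In particular, $D[y,z]$ is integrally closed.

**Example 1.11.** *Every torsion-free abelian group is $Cl(R)/HCl(R)$ for some almost normal $R$.*

Let $\Delta$ be a set of nonzero generators of a torsion-free group $G\ne0$. Let $a_0,\dots,a_n$ be distinct elements of a field $K$, with $n\geq1$, and put $c=\prod(x-a_i)\in K[x]$. Take indeterminates $y_\delta$ of degree $\delta$ for $\delta\in\Delta$, give $x$ degree $0$, and set
$$z_\delta=c/y_\delta,\qquad T=K[x][y_\delta,z_\delta:\delta\in\Delta],\qquad R=K+(y_\delta,z_\delta:\delta\in\Delta)T.$$
By $(\dagger)$ and a directed union, $T$ is integrally closed. Here $N=(y_\delta,z_\delta:\delta\in\Delta)T$ and $T/N=K[x]/(c)$. So $\bar R=T$, and $R$ is almost normal. The maximal ideal $N=(R:T)$ is divisorial. Hence $\mathcal M=\{N\}$, and $\Phi$ consists of the $n+1$ ideals $Q_i=N+(x-a_i)T$.

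The ideal $(x-a_i,y_\delta)T$ has inverse $(1,z_\delta/(x-a_i))T$, so it is admissible. Its weight is $\delta$ at $Q_i$ and $0$ at the other $Q_j$. Therefore
$$Cl(R)/HCl(R)\cong\Omega(R)\cong G^n.$$
For $G=\mathbb Z$, $\Delta=\{1\}$ and $c=x(x-1)$, this is the ring of [7, Example 1.11]. Its quotient $Cl(R)/HCl(R)$ is thus infinite cyclic. $\diamondsuit$

**Example 1.12.** *The content formula of [2] is not necessary for $Cl(R)=HCl(R)$.*

Let $T=K[a,b,y,z]/(ab-yz)$, where $a,b,y,z$ have degrees $0,0,1,-1$. Put $R=K[a+b]+(a,b)^2T+(y,z)T$. Then $\bar R=T$, the ring $R$ is almost normal, and $R_0=K[a+b]+(a,b)^2K[a,b]$ is unibranched. So $Cl(R)=HCl(R)$. But for $f=a+y$ and $g=1+z/a$ we have $fg=a+b+y+z\in R$, while $a\in C(f)C(g)$ is not in $R$. $\diamondsuit$

**Example 1.13.** *For every $n\ge1$, there is an almost normal $\mathbb Z$-graded domain that satisfies $(\mathrm P_n)$ but not $(\mathrm P_{n+1})$.*

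Let $Y_m$ be the smooth affine variety of complex $m\times m$ matrices of rank $1$ and trace $1$. It is Jouanolou's bundle of affine spaces over $\mathbb P^{m-1}$ [9], so it has the same Picard group and cohomology ring as $\mathbb P^{m-1}$. Put $m=n+1$, and let $T$ be the coordinate ring of $Y_{2m}$, with matrix entries $x_{ij}$. Grade it by $\deg x_{ij}=\epsilon_i-\epsilon_j$, where $\epsilon_i=0$ for $i\le m$ and $\epsilon_i=1$ for $i>m$.

Placing $p\in Y_m$ in the first or second diagonal block gives points $p_0,p_1\in Y_{2m}$. These points form two disjoint closed copies $Z_0,Z_1$ of $Y_m$, on which all homogeneous elements of nonzero degree vanish.

Take indeterminates $t_p$ of degree $0$, for $p\in Y_m$. Let $T'$ consist of those $h\in T[t_p:p\in Y_m]$ in which the coefficient of the monomial $t_p^k$ vanishes at $p_0$ and $p_1$, for all $p$ and all $k\ge1$. Writing $h(0)\in T$ for the constant term, put
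$$R=\{h\in T'\mid h(0)(p_0)=h(0)(p_1)\text{ for all }p\}.$$
The ring $T'$ is an intersection of preimages of $\mathbb C$ under homomorphisms to the rings $\mathbb C[t_p]$, so it is integrally closed. It shares with $R$ the ideal $\mathfrak c$ of those $h$ for which $h(0)$ vanishes on $Z_0\cup Z_1$. Also $T'=R+Re$, where $e=x_{11}+\cdots+x_{mm}$ satisfies $e^2-e\in R$. So $\bar R=T'$, and $R$ is almost normal.

The maximal ideals of $R$ containing $\mathfrak c$ are the ideals $M_p=\{h\in R\mid h(0)(p_0)=0\}$. They belong to $\mathcal M$, since $t_pM_p\subset R$ and $t_p\notin R$. The two elements of $\Phi(M_p)$ correspond to $p_0$ and $p_1$. Every other $\Phi(M)$ has one element.

To see that $(\mathrm P_{n+1})$ fails, let $F$ and $F'$ be generated by
$$f^{(i)}=x_{i1}+x_{m+i,1},\qquad g^{(j)}=(x_{1j}+x_{1,m+j})/x_{11}\qquad(1\le i,j\le m).$$
Then $f^{(i)}g^{(j)}=x_{ij}+x_{i,m+j}+x_{m+i,j}+x_{m+i,m+j}\in R$. The component of degree $0$ of $\sum_if^{(i)}g^{(i)}$ is the trace, which is $1$. So $C(FF')=R$. But $x_{11}\in C(F)C(F')$ is not in $R$.

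Now let $F,F'$ be as in $(\mathrm P_n)$, and take $I$ as in Lemma 1.2(2). Each $M_p$ is a homogeneous $t$-ideal, so $FF'\not\subset M_p$ and $I_{M_p}=F_{M_p}$. Using the map $h\mapsto h(0)$, form the finitely generated graded $T$-module
$$\mathcal L=C(F)\bar R\otimes_{\bar R}T.$$
By Lemma 1.3(1), it is free of rank one at each point of $Z_0\cup Z_1$. Its fibre there is spanned by the image of $F$, and lies in the degree given by the corresponding weight of $I$.

Since $T$ is regular, the double dual $\mathcal L^{**}$ is a graded invertible module, with the same fibres at these points. As a line bundle it is $\mathcal O(k)$ for some $k$. Its restriction to $Z_0\cong Y_{n+1}$ is again $\mathcal O(k)$ and is generated by $n$ sections. So this restriction is pulled back from $\mathbb P^{n-1}$, and the $n$-th power of its first Chern class vanishes. That power is $k^n$ times a generator of $H^{2n}(Y_{n+1},\mathbb Z)\cong\mathbb Z$. Hence $k=0$.

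Thus $\mathcal L^{**}$ is free of rank one. Its generator is homogeneous, because a nonzero multiple of it is. So all these fibres lie in one degree, and $\omega(I)=0$. By Lemma 1.5, $I$ is homogeneous, and $C(F)C(F')\subset II^{-1}\subset R$. $\diamondsuit$

## 2. Application: a splitting theorem for Noetherian graded domains

Theorem 1.1 recognizes almost normality by means of the map $\omega$. We now show that for a Noetherian domain the abstract group $Cl(R)/HCl(R)$ suffices. We first prove that this group is free of finite rank when $R$ is almost normal. We then show that otherwise it has torsion, or infinite rank, or a nonzero element divisible by all powers of a prime. In Lemmas 2.1 to 2.4, $R$ is Noetherian. In particular, a nonzero ideal lies in only finitely many maximal $t$-ideals.

**Lemma 2.1.** *Let $R$ be almost normal. Then $\Phi$ is finite, and $W(R)$ consists of the $\omega(L)$, where $L$ runs over the homogeneous divisorial fractional ideals of $\bar R$ that are principal at every $Q\in\Phi$. The group $W(R)$ is free of finite rank.*

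**Proof.** Since $N\ne0$ and $N\bar R\subset R$, the ring $\bar R$ is a finite $R$-module. So $\mathcal M$ and $\Phi$ are finite. Passing from an admissible module to its divisorial closure over $\bar R$ does not change it at any $Q\in\Phi$.

Conversely, let $L$ be as in the statement. For $M\in\mathcal M$, the ideal $L_M$ is invertible over the semilocal ring $\bar R_M$, hence principal. For $M\notin\mathcal M$, the ring $R_M=\bar R_M$ is an integrally closed Noetherian local domain with divisorial maximal ideal, hence a discrete valuation ring. So $L$ is admissible.

For the last assertion we may assume that $N\ne R$. Let $G'$ be the group generated by the degrees of a finite set of homogeneous generators of $N$. By Krull's intersection theorem, each $x\in S$ has a nonzero image in some $N^k/N^{k+1}$. As $R/N$ is concentrated in degree $0$, this gives $\deg x\in G'$. So all weights lie in $G'$. Hence $W(R)$ is finitely generated, and it is torsion-free. $\diamondsuit$

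For the converse we need a supply of classes. We use a variant of Schanuel's classical invertible ideal $(1+b,b^2)$. Fix a homogeneous $b\in\bar R\setminus R$, and put $B=R[b]$ and $\mathfrak c=(R:B)$. Then $\mathfrak c$ is a proper $t$-ideal of $R$ that meets $S$. Let $U$ be the monoid of those $u\in B$ that are units of $B_M$ for every maximal $t$-ideal $M\supset\mathfrak c$. For $u\in U$, put $I(u)=(uR+\mathfrak c)_v$.

**Lemma 2.2.** *(1) The ideal $I(u)$ is $S$-trivial. We have $I(u)_M=uR_M$ if $M\supset\mathfrak c$, and $I(u)_M=R_M$ for the other maximal $t$-ideals.*

*(2) Let $\langle u\rangle$ be the image of $I(u)$ in $Cl(R)/HCl(R)$, written additively. Then $\langle uv\rangle=\langle u\rangle+\langle v\rangle$. Moreover, $\langle u\rangle$ depends only on $u$ modulo $\mathfrak c$, and it is zero if $u\in R$.*

*(3) If $c\in B\setminus R$ is homogeneous of nonzero degree, then $1+c\in U$ and $\langle1+c\rangle\ne0$.*

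**Proof.** If $M\supset\mathfrak c$, then $\mathfrak c_M=u\mathfrak c_M\subset uR_M$. Otherwise $\mathfrak c_M=B_M=R_M$. Together with (F4), this gives (1) and (2).

For (3), $(**)$ gives $g\in B$ with $g_0=1$ and $C((1+c)g)=R$. By (F3), no maximal $t$-ideal contains both $\mathfrak c$ and $(1+c)g$. So $1+c\in U$. Put $I=I(1+c)$ and note that $g\in I^{-1}$. If $I$ were homogeneous, we would have $c\in I$ and $1=g_0\in I^{-1}$, and hence $c\in R$. $\diamondsuit$

**Lemma 2.3.** *If $\deg b\ne0$ and $b^k\in R$ for all $k\ge2$, then $Cl(R)/HCl(R)$ is not free.*

**Proof.** Here $b^2\in\mathfrak c$. Choose a prime number $\ell$ outside the finitely many maximal $t$-ideals containing $\mathfrak c$, and let $q$ be a power of $\ell$. Then $q+b\in U$, because $(q+b)(q-b)\in q^2+\mathfrak c$. Also $(q+b)^q\equiv q^q(1+b)$ modulo $\mathfrak c$. Hence $q\langle q+b\rangle=\langle1+b\rangle$. So the nonzero element $\langle1+b\rangle$ is divisible by every power of $\ell$. $\diamondsuit$

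**Lemma 2.4.** *If $\mathfrak p=\{r\in R\mid rb\in R\}$ is a prime ideal not containing $N$, then $Cl(R)/HCl(R)$ has nonzero torsion or infinite rank.*

**Proof.** By lying over, $\mathfrak pb\subset\mathfrak p\bar R\cap R=\mathfrak p$. So $\mathfrak p$ is a homogeneous ideal of $B$, and $\mathfrak c=\mathfrak p$. Put $\Sigma=S\setminus\mathfrak p$, and consider the graded rings
$$D=\Sigma^{-1}(R/\mathfrak p)\subset D'=\Sigma^{-1}(B/\mathfrak p).$$
Every nonzero homogeneous element of $D$ is a unit, and the image of $b$ is not in $D$. Choose $x\in\Sigma$ of nonzero degree, and let $p$ be the characteristic of $D$.

Suppose first that $p>0$ and that $sb^q\in R$ for some $s\in\Sigma$ and some power $q$ of $p$. One of $sb$, $sxb$ has nonzero degree; call it $c$. Then $c\notin R$, while $(1+c)^q\in1+c^q+pB\subset R$. So $\langle1+c\rangle$ is a nonzero torsion element. From now on we assume that $p=0$, or that no $b^{p^e}$ has its image in $D$.

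Put $d_i=\deg b+i\deg x$. This sequence is strictly monotone for any total order on the group $G$. Reversing the order if necessary, we may assume that $d_i>0$ for all large $i$. Fix $r\geq1$, and choose $n\ge r$ with $d_i>0$ for all $i\ge n-r$. For $i,j\in[n,n+r]$ we have $2d_j-d_i=d_{2j-i}>0$. So when $p>0$, the degrees $p^ed_i$, with $e\ge0$ and $n\le i\le n+r$, are pairwise distinct. Put $u_i=1+x^ib$. We claim that $\langle u_n\rangle,\dots,\langle u_{n+r}\rangle$ are linearly independent, which will finish the proof.

Let $V$ be the set of elements of $D'$ of the form $1+(\text{terms of positive degree})$. For $u\in V$, let $\nu(u)$ be the least degree of a component of $u$ outside $D$, with $\nu(u)=\infty$ if $u\in D$. If $\nu(u)<\nu(v)$, then $\nu(uv)=\nu(u)$. The binomial theorem gives $\nu(u_i^m)=d_i$ for $m\ge1$ when $p=0$. When $p>0$, it gives $\nu(u_i^m)=p^ed_i$, where $p^e$ is the largest power of $p$ dividing $m$.

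A nontrivial relation can be written $\langle u\rangle=\langle v\rangle$, where $u$ and $v$ are products of positive powers of the $u_i$ over disjoint sets of indices, not both empty. By the preceding paragraph, $\nu(u)\ne\nu(v)$.

By Lemma 1.2(1), $I(u)=(HI(v))_t$ for a homogeneous $t$-invertible $t$-ideal $H$. Localize at a maximal $t$-ideal $M\supset\mathfrak p$. We get $su=hs'v$, with $s,s'\in R\setminus M$ and $h\in R_S$ homogeneous. Then $h\in B_M$. The ideal $\{a\in R\mid ah\in B\}$ is homogeneous, so it meets $\Sigma$. We may therefore read the equation $su=hs'v$ in $D'$.

There, divide $s$ and $s'$ by their lowest nonzero components and absorb these units into $h$. Then $s,s'\in V\cap D$, and comparison of lowest components gives $h=1$. Hence $\nu(u)=\nu(su)=\nu(s'v)=\nu(v)$, a contradiction. $\diamondsuit$

These lemmas give the splitting theorem.

**Theorem 2.5.** *For a Noetherian graded domain $R$, the following are equivalent:*

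*(i) $R$ is almost normal;*

*(ii) $Cl(R)/HCl(R)$ is a free abelian group of finite rank;*

*(iii) $Cl(R)=HCl(R)\oplus\Lambda$ for a subgroup $\Lambda\cong\mathbb Z^r$, with $r\geq0$.*

**Proof.** Clearly (ii) and (iii) are equivalent. Theorem 1.1 and Lemma 2.1 give (i)$\Rightarrow$(ii).

Suppose that $a\in\bar R\setminus R$ is homogeneous of nonzero degree. Each associated prime of the finite graded module $R[a]/R$ is the annihilator of a homogeneous element [5, IV.3.1]. If one of them does not contain $N$, then (ii) fails by Lemma 2.4.

Otherwise $N^mR[a]\subset R$ for some $m$. By $(*)$, $a^n\in NR[a]$ for some $n$, so $a^k\in R$ for all $k\ge mn$. Let $b$ be the highest power of $a$ that is not in $R$. Then (ii) fails by Lemma 2.3. $\diamondsuit$

Every $r$ occurs for $\mathbb Z$-graded affine domains of dimension two: take a polynomial ring for $r=0$, and Example 1.11 for $r\ge1$.

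**Corollary 2.6.** *If $R$ is Noetherian and almost normal, then $r$ is at most the rank of $Cl(\bar R)$. So if $R$ is Noetherian and $Cl(\bar R)$ is torsion, then $Cl(R)=HCl(R)$ if and only if $R$ is almost normal.*

**Proof.** A principal homogeneous fractional ideal of $\bar R$ has constant weight. So Lemma 2.1 exhibits $W(R)$ as a quotient of a subgroup of $Cl(\bar R)$. $\diamondsuit$

We next find the weakest condition on a Noetherian ring $R_0$ that can replace inertness. The ring $R$ itself need not be Noetherian.

**Theorem 2.7.** *Let $A$ be a Noetherian domain with integral closure $\bar A$ and conductor $\mathfrak f=(A:\bar A)$, possibly zero. The following are equivalent:*

*(i) every almost normal graded domain $R$ with $R_0=A$ satisfies $Cl(R)=HCl(R)$;*

*(ii) if $x,x'\in\bar A$, $xx'\in\mathfrak f$, and $x+x'$ is an element of $A$ that is not a zero divisor on $\bar A/A$, then $x\in A$.*

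**Proof.** (i)$\Rightarrow$(ii). Put $s=x+x'$ and $c=xx'$. If $c=0$, then $x\in\{0,s\}$. So let $c\neq0$, and put $T=\bar A[y,z]$, where $\deg y=1$ and $z=c/y$. The ring $R=A+(y,z)T$ is almost normal, with $\bar R=T$ and $R_0=A+c\bar A=A$.

Let $f=x+y$ and $g=1+z/x$. Then $fg=s+y+z$. If $\xi\in C(fg)^{-1}$, then $\xi\in T$ by $(\dagger)$, and $s\xi\in R$. Since $T/R\cong\bar A/A$, this forces $\xi\in R$. Thus $C(fg)_v=R$. By Theorem 1.1, $R$ satisfies $(\mathrm P_1)$, so $x=f_0g_0\in A$.

(ii)$\Rightarrow$(i). As in the proof of Corollary 1.10, we may assume that $N_0\neq0$. Then $\bar R_0=\bar A$ and $N_0\subset\mathfrak f$. So $\bar A/A$ is a finite $A$-module and has finitely many associated primes. If such a prime $P$ is the annihilator of the class of $\xi\in\bar A$, then $P+N=R\cap\xi^{-1}R$ is a proper $t$-ideal. It therefore lies in some $M_P\in\mathcal M$.

Let $I$ be $S$-trivial and $M\in\mathcal M$. By (F5), choose $f\in I$ and $g\in I^{-1}$ with $fg$ outside $M$ and outside all the $M_P$. Then $s=(fg)_0$ is not a zero divisor on $\bar A/A$. With $e_\alpha=f_\alpha g_{-\alpha}$, we have $e_\alpha(s-e_\alpha)\in N_0\subset\mathfrak f$. By (ii), every $e_\alpha$ lies in $A$. So the weight of $I$ is constant on $\Phi(M)$ by Lemma 1.3(2). Hence $\omega=0$, and Theorem 1.1 applies. $\diamondsuit$

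Our last example shows that Theorem 2.5 needs a finiteness hypothesis. Together with Example 1.11, it shows that no property of the abstract group $Cl(R)/HCl(R)$ characterizes almost normality among all graded domains.

**Example 2.8.** *There is a $\mathbb Z_+$-graded domain that is not almost normal and has $Cl(R)\cong\mathbb Z$ and $HCl(R)=0$.*

Let $T\subset\mathbb Q[X_0,X_1,\dots]$ consist of the polynomials in which the coefficients of all the monomials $X_i^k$, $k\geq0$, are integers. Grade it by total degree. It is the intersection of the preimages of the rings $\mathbb Z[X_i]$ under the projections to $\mathbb Q[X_i]$, so it is integrally closed. Let $R$ be the subring in which the coefficient of $X_0$ is zero. Then $\bar R=T$, and $R$ is not almost normal. The ideal $N$ is an ideal of $T$, and $T/N=\mathbb Z[\varepsilon]$, where $\varepsilon$ is the class of $X_0$ and $\varepsilon^2=0$.

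For each prime number $\ell$, the maximal ideal $\ell\mathbb Z+N$ is a $t$-ideal. Indeed, if $F$ is a finitely generated subideal, then $(X_i/\ell)F\subset R$ for large $i$, whereas $X_i/\ell\notin R$.

Let $I$ be $S$-trivial. By the preceding paragraph, $II^{-1}+N=R$. So $1\in C(I)C(I^{-1})\subset T$, and $C(I)T$ is a homogeneous invertible ideal of $T$. Since $T_0=\mathbb Z$, it has a homogeneous generator by the graded Nakayama lemma. After scaling, $I$ and $I^{-1}$ both lie in $T$, and therefore both contain $N$. Their images in $\mathbb Z[\varepsilon]$ have product $\mathbb Z$, so $I/N=\mathbb Z(1+k\varepsilon)$ for some integer $k$. That is,
$$I=I_k:=(1+kX_0)R+N.$$
Conversely, $I_kT=T$ gives $NI_k=N$, and hence $I_kI_l=I_{k+l}$. So every $I_k$ is invertible and $S$-trivial. It is homogeneous only for $k=0$. By Lemma 1.2(1), $Cl(R)\cong\mathbb Z$ and $HCl(R)=0$. $\diamondsuit$
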